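\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{exam}{Example}[section]
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\loss}{\operatorname{loss}}

\title{The maximal radius of an $L^r$-optimal quantizer:\\ two-sided estimates and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho_n$ be the largest norm of a point of an $L^r$-optimal $n$-quantizer of a distribution $P$ on $\R^d$, $r>0$. For a Euclidean norm, we bound $\rho_n$ on both sides in terms of the survival function alone, for every non-singular $P$ with unbounded support and a moment of order greater than $r$. When the tail of $P$ is roughly monotone along rays, as it is for all log-concave distributions, we show that an explicit functional of the tail, evaluated at $\rho_n$, has exact order $n^{-1-r/d}$. For any norm, we obtain the exact order of $\rho_n$ for polynomial tails, and an expansion of $\rho_n^\kappa$ with bounded remainder for hyper-exponential tails of index $\kappa$. In dimension one we also identify the constant, for every $r>0$.

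\medskip\noindent\emph{Keywords:} distribution tail; maximal radius; optimal quantization; unimodality; Voronoi cell.
\end{abstract}

\section{Introduction}

This paper determines how far an optimal quantizer reaches into the tail of a distribution. The question was studied systematically by Pag\`es and Sagna \cite{PS}, as a step towards understanding the geometry of the optimal grids used in signal processing and numerical probability.

We begin with the setting. Let $r>0$, let $|\cdot|$ be a norm on $\R^d$, and let $X$ be a random vector with distribution $P$. The $L^r$-quantization error at level $n$ is given by
\[
e_{n,r}^r=\min_{\operatorname{card}\alpha\le n}D(\alpha),\qquad D(\alpha)=\int d(x,\alpha)^r\,P(\mathrm dx),
\]
and a minimizer is called an $L^r$-optimal $n$-quantizer. We assume throughout that
\begin{itemize}
\item[\textbf{(Z)}] $P$ has unbounded support and a moment of some order greater than $r$, and the density $f$ of its absolutely continuous part is not a.e.\ zero.
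\end{itemize}
Optimal $n$-quantizers then exist and have exactly $n$ points. Zador's theorem (see \cite[Theorem 6.2]{GL} and \cite[Theorem 1.1]{PS}) states that
\begin{equation}\label{zador}
\lim_n n^{r/d}e_{n,r}^r=Q_r(P)=J_{r,d}\Big(\int f^{d/(d+r)}\dd x\Big)^{(d+r)/d}\in(0,\infty),
\end{equation}
where $J_{r,d}$ does not depend on $P$, and $J_{r,1}=2^{-r}/(r+1)$ for the absolute value. We fix any sequence $(\alpha_n)$ of optimal $n$-quantizers and set
\[
\rho_n=\max_{a\in\alpha_n}|a|,\qquad q=1+\frac rd,\qquad \tau_n=Q_r(P)\,n^{-q}.
\]
Thus $\tau_n$ is asymptotically the average distortion of a cell. By \cite[Proposition 2.1]{PS}, $\rho_n\to\infty$. When $d=1$ we also consider $\rho_n^+=\max\alpha_n$.

For a Euclidean norm, Pag\`es and Sagna \cite[Theorem 1.2]{PS} found the limit of $\log\rho_n/\log n$ for densities with polynomial tails. For densities with tail $K|x|^c\ee^{-\vartheta|x|^\kappa}$, they showed that the limit points of $\rho_n/(q\log n/\vartheta)^{1/\kappa}$ lie in $[1,2]$. They proved that the limit is $1$ when $d=1$ and $r\ge1$, and conjectured this in general. Junglen \cite{J11} established this first-order asymptotics for radial exponential tails and arbitrary norms. His thesis \cite{J12} pursues the subject and, as we recall it, bounds the second-order term. We could not consult it, so the coefficient of $\log\log n$ in Theorem \ref{T2}(b) may have been anticipated there. In dimension one, finer expansions for the exponential and Pareto distributions follow from the recursions of Fort and Pag\`es \cite{FP}; see \cite[Section 2]{PS}. Na and Neuhoff \cite{NN} give approximations for the outermost threshold of quadratic scalar quantizers.

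Our first result needs neither symmetry nor a density in the tail. It involves the survival function $\bar F(t)=\mathbb P(|X|>t)$ and the functional
\[
\Phi_r(R)=\sup\big\{s^rP(B(y,s)):\ s>0,\ |y|\ge R+2s\big\}.
\]
Its second part uses a weak form of unimodality:
\begin{itemize}
\item[\textbf{(U)}] There are $x_0\in\R^d$ and $A,\gamma>0$ such that $P(x_0+\theta(S-x_0))\ge\gamma P(S)$ for all $\theta\in[\frac12,1]$ and all Borel sets $S\subset\{|x|\ge A\}$.
\end{itemize}
This holds with $\gamma=2^{-d}$ if, outside a compact set, $P$ has a density which is non-increasing along the rays from some point $x_0$. Examples are all log-concave densities and all products of bounded unimodal densities.

\begin{theo}\label{T1}
Let the norm be Euclidean and assume \textup{(Z)}.

\textup{(a) General tail.} For every $\varepsilon\in(0,1)$ there is $C=C(r,d,\varepsilon)$ such that, for large $n$,
\begin{equation}\label{main1}
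C^{-1}\rho_n^r\,\bar F\big((1+\varepsilon)\rho_n\big)\le\tau_n\le C\rho_n^r\,\bar F\big((1-\varepsilon)\rho_n\big).
\end{equation}

\textup{(b) Unimodal tail.} Under \textup{(U)}, there is $C=C(r,d,\gamma)$ such that, for large $n$,
\begin{equation}\label{main2}
C^{-1}\tau_n\le\Phi_r(\rho_n)\le C\tau_n.
\end{equation}
\end{theo}

For the two families of \cite{PS} we obtain explicit rates, and the norm may be arbitrary.

\begin{theo}\label{T2}
Let $|\cdot|$ be any norm. Let $N$ be a second norm, scaled so that $\max\{|x|:N(x)\le1\}=1$; one may take $N=|\cdot|$. In \textup{(a)} and \textup{(b)}, $P$ is absolutely continuous outside a compact set and $f(x)\asymp g(N(x))$ as $|x|\to\infty$.

\textup{(a) Polynomial tail.} If $g(t)=K(\log t)^\beta t^{-c}$ with $K>0$, $\beta\in\R$ and $c>r+d$, then
\[
\rho_n\asymp\big(n^{1+r/d}(\log n)^\beta\big)^{1/(c-r-d)}.
\]

\textup{(b) Hyper-exponential tail.} If $g(t)=Kt^c\ee^{-\vartheta t^\kappa}$ with $K,\vartheta,\kappa>0$ and $c\in\R$, then
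\[
\vartheta\rho_n^\kappa=\Big(1+\frac rd\Big)\log n+\omega\log\log n+O(1),\qquad \omega=\frac{c+(1-\kappa)(r+d)}{\kappa}.
\]

\textup{(c) Dimension one.} Let $d=1$ with the absolute value, assume \textup{(Z)}, and set $I=\int f^{1/(r+1)}\dd x$. Suppose that $P$ is absolutely continuous near $+\infty$ and that $f(t)\sim g(t)$ as $t\to+\infty$. For $g$ as in \textup{(a)},
\[
(\rho_n^+)^{c-r-1}\sim K\Lambda_{r,1/c}\Big(\frac n{cI}\Big)^{r+1}\Big(\frac{r+1}{c-r-1}\log n\Big)^\beta.
\]
For $g$ as in \textup{(b)},
\[
\vartheta(\rho_n^+)^\kappa=(r+1)\log n+\omega\log\Big(\frac{r+1}\vartheta\log n\Big)+\log\frac{K\Lambda_{r,0}}{(\vartheta\kappa I)^{r+1}}+o(1).
\]
The constants $\Lambda_{r,\xi}\in(0,\infty)$ depend only on $r$ and $\xi$, and are defined in Section \ref{S43}.
\end{theo}

\begin{remarks}
$\bullet$ By \eqref{main1}, the limit conjectured in \cite{PS} holds as soon as $-\log\bar F(t)\sim\vartheta t^\kappa$. Moreover, \eqref{main1} gives the exact values of $\limsup\log\rho_n/\log n$ and $\limsup\rho_n^\kappa/\log n$ for every $P$ satisfying (Z); see Corollary \ref{tails}.

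$\bullet$ For the distribution $\mathcal N(0,\Sigma)$ and the canonical Euclidean norm, with $\sigma_{\max}^2$ the largest eigenvalue of the invertible matrix $\Sigma$,
\[
\rho_n^2=\sigma_{\max}^2\Big(2\Big(1+\frac rd\Big)\log n-(r+d)\log\log n\Big)+O(1).
\]
This locates $\rho_n$ to within $O((\log n)^{-1/2})$. For $\mathcal N(0,1)$ and $r=1$, part (c) gives $\rho_n^2=4\log n-2\log\log n-2\log(4\pi)+o(1)$.

$\bullet$ Estimate \eqref{main2} can fail without (U), and $\bar F$ alone does not determine the second-order term (Examples \ref{ex1} and \ref{ex2}). The remainder $O(1)$ is optimal under the hypothesis $f\asymp g(N)$. Whether it converges when $f=g(N)$ and $d\ge2$ is left open; see Section \ref{S44}.
\end{remarks}

Section \ref{S2} compares the effects of adding and of removing a point. Section \ref{S3} contains the upper bounds. Their main ingredient is that the outermost Voronoi cell, suitably rescaled, stays in a compact family of distributions. Section \ref{S4} gives the lower bounds and the resulting rates. Two one-dimensional lemmas are proved in the Appendix.

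\begin{notation}
Balls $B(y,s)$ are closed, and $(x|y)$ is the inner product when the norm is Euclidean. We write $u\asymp v$ if $u/v$ is eventually bounded away from $0$ and $\infty$. We fix a Voronoi partition $(V_a)_{a\in\alpha_n}$, that is, a Borel partition with $|x-a|=d(x,\alpha_n)$ on $V_a$. The constant $C$ may change from line to line and never depends on $n$. In Sections \ref{S2} and \ref{S31} and in Theorem \ref{lower}, it depends only on $r$, $d$ and, where they occur, $\varepsilon$ and $\gamma$. We shall use the volume bound: a subset of a ball of radius $t$ can be covered by at most $(1+2t/s)^d$ balls of radius $s$ centred in the subset.
\end{notation}

\section{A preliminary result}\label{S2}

In this section the norm is arbitrary. For $n\ge2$, $y\in\R^d$ and $a\in\alpha_n$, define
\begin{align*}
\gain(y)&=D(\alpha_n)-D(\alpha_n\cup\{y\})=\int\big(d(x,\alpha_n)^r-|x-y|^r\big)_+P(\mathrm dx),\\
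\loss(a)&=D(\alpha_n\setminus\{a\})-D(\alpha_n)=\int_{V_a}\big(d(x,\alpha_n\setminus\{a\})^r-|x-a|^r\big)P(\mathrm dx),
\end{align*}
and let $\lambda_n=\min_{a\in\alpha_n}\loss(a)$. The next two statements are versions of the micro--macro inequalities and the differentiated Zador theorem of Graf, Luschgy and Pag\`es \cite{GLP}, stated there for absolutely continuous $P$. We prove them by exchange arguments familiar from the $k$-median problem \cite{Arya,CKY}.

\begin{prop}\label{exchange}
For every $y$, $\gain(y)\le\lambda_n$. For large $n$, $C^{-1}\tau_n\le\lambda_n\le C\tau_n$.
\end{prop}

\begin{proof}
Adding $y$ to $\alpha_n\setminus\{a\}$ lowers the distortion by at least $\gain(y)$, because $d(\cdot,\alpha_n\setminus\{a\})\ge d(\cdot,\alpha_n)$. The resulting quantizer cannot be better than $\alpha_n$. Hence $\gain(y)\le\loss(a)$ for every $a$.

Next, $d(x,\alpha_n)^r-d(x,\alpha_{2n})^r\le\sum_{y\in\alpha_{2n}}(d(x,\alpha_n)^r-|x-y|^r)_+$. Integrating gives
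\[
e_{n,r}^r-e_{2n,r}^r\le2n\lambda_n.
\]

Finally, let $k=\lfloor n/2\rfloor$. For each point of $\alpha_k$ select a nearest point of $\alpha_n$, and let $\alpha'$ be the set of selected points. The triangle inequality gives $d(x,\alpha')\le2d(x,\alpha_k)+d(x,\alpha_n)$. Each of the at least $n/2$ points $a\in\alpha_n\setminus\alpha'$ satisfies $\loss(a)\le\int_{V_a}d(x,\alpha')^rP(\mathrm dx)$. Therefore
\[
\tfrac n2\lambda_n\le D(\alpha')\le2\cdot3^re_{k,r}^r.
\]
The two displays and \eqref{zador} finish the proof.
\end{proof}

\begin{lem}\label{holes}
For all $y\in\R^d$, $s,M>0$ and $a\in\alpha_n$,
\begin{align}
P\{x\in B(y,Ms):d(x,\alpha_n)\ge s\}&\le C(1+M)^d\lambda_ns^{-r},\label{hole1}\\
P\{x\in V_a:|x-a|\ge s\}&\le C\lambda_ns^{-r}.\label{hole2}
\end{align}
\end{lem}

\begin{proof}
Cover the set $S$ in \eqref{hole1} by at most $(1+4M)^d$ balls $B(z,s/2)$. For each of them,
\[
(1-2^{-r})s^rP(S\cap B(z,s/2))\le\gain(z)\le\lambda_n.
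\]
This proves \eqref{hole1}. For \eqref{hole2}, apply \eqref{hole1} to the sets $V_a\cap\{2^js\le|x-a|\le2^{j+1}s\}$, $j\ge0$, and sum.
\end{proof}

\section{Asymptotic upper bounds for the radius}\label{S3}

\subsection{Main results for a Euclidean norm}\label{S31}

An upper bound for the radius amounts to showing that $P$ has enough mass near or beyond the sphere of radius $\rho_n$.

\begin{theo}\label{upper}
Let the norm be Euclidean and let $n$ be large.

\textup{(a)} For $\varepsilon\in(0,1)$, $\tau_n\le C\rho_n^r\bar F((1-\varepsilon)\rho_n)$.

\textup{(b)} Under \textup{(U)}, $\tau_n\le C\Phi_r(\rho_n)$.
\end{theo}

We derive this from a statement about a single cell. Choose $a\in\alpha_n$ with $|a|=\rho_n$ and set
\[
u_n=a/\rho_n,\qquad m=P(V_a),\qquad h=(\lambda_n/m)^{1/r},\qquad\sigma=d(a,\alpha_n\setminus\{a\})\le2\rho_n.
\]
Here $m>0$, since $\loss(a)\ge\lambda_n>0$. Fix a unit vector $u$ and a linear isometry $O_n$ with $O_nu_n=u$. Let $\nu_n$ be the distribution of $O_n(X-a)/h$ conditionally on $X\in V_a$.

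\begin{theo}\label{cell}
For large $n$, we have $h\le C\rho_n$ and the following bounds.

\textup{(a)} For every $\eta>0$ there is $\delta=\delta(r,d,\eta)>0$ such that $\nu_n\{(z|u)>-\eta\}\ge\delta$.

\textup{(b)} Under \textup{(U)}, there is $\delta=\delta(r,d,\gamma)>0$ such that $\nu_n\{(z|u)>\delta,\ |z|<1/\delta\}\ge\delta$.
\end{theo}

We postpone its proof and first deduce Theorem \ref{upper}.

\begin{proof}[Proof of Theorem \ref{upper}]
(a) Choose $\eta=\eta(r,d,\varepsilon)$ so that $\eta h\le\varepsilon\rho_n$. If $(x-a|u_n)>-\eta h$, then $|x|>(1-\varepsilon)\rho_n$. Hence
\[
\bar F((1-\varepsilon)\rho_n)\ge\delta m=\delta\lambda_nh^{-r}\ge C^{-1}\tau_n\rho_n^{-r}.
\]

(b) The set $S=\{x\in V_a:(x-a|u_n)>\delta h,\ |x-a|<h/\delta\}$ has mass at least $\delta m$. Cover it by at most $(1+4\delta^{-2})^d$ balls of radius $s=\delta h/2$ centred in $S$. Each centre $y$ satisfies $|y|\ge(y|u_n)\ge\rho_n+2s$, and one of the balls has mass at least $C^{-1}m$. Thus $\Phi_r(\rho_n)\ge C^{-1}h^rm=C^{-1}\lambda_n$, and Proposition \ref{exchange} applies.
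\end{proof}

Theorem \ref{cell} rests on two lemmas.

\begin{lem}\label{compact}
There are $C_0,C_1\ge1$, depending only on $r$ and $d$, such that $h\le C_1\sigma$ and $\nu=\nu_n$ satisfies
\begin{align}
\nu\{|z|>s\}&\le C_0s^{-r}\quad(s>0),\label{K1}\\
\int\big(|z+v|^r-|z|^r\big)\nu(\mathrm dz)&\ge0\quad(v\in\R^d).\label{K2}
\end{align}
The set $\mathcal K$ of probability measures satisfying \eqref{K1} and \eqref{K2} is weakly compact.
\end{lem}

\begin{proof}
Inequality \eqref{K1} follows from \eqref{hole2} and $\lambda_n=mh^r$. By optimality of $\alpha_n$, the point $a$ minimizes $y\mapsto\int_{V_a}|x-y|^rP(\mathrm dx)$, which is \eqref{K2}.

Let $t=\sigma/h$. Since $\loss(a)\ge\lambda_n$ and $d(x,\alpha_n\setminus\{a\})\le|x-a|+\sigma$,
\[
1\le\int\big((|z|+t)^r-|z|^r\big)\nu_n(\mathrm dz).
\]
If $r\le1$, the right-hand side is at most $t^r$. If $r>1$ and $t\le1$, it is at most $rt\int(1+|z|)^{r-1}\dd\nu_n\le Ct$, by \eqref{K1}. In both cases $t\ge1/C_1$.

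Condition \eqref{K1} gives tightness and is preserved by weak limits. The integrand in \eqref{K2} is continuous and is $O((1+|z|)^{(r-1)_+})$, so \eqref{K1} makes it uniformly integrable. Thus $\mathcal K$ is closed.
\end{proof}

The second lemma says that, under (U), the mass of the cell cannot concentrate near the hyperplane tangent to the sphere at $a$.

\begin{lem}\label{slab}
Assume \textup{(U)} and $\rho_n\ge2\max(A,|x_0|)$. For every $M\ge1$ there is $K_M=K_M(r,d,\gamma)$ such that $\nu=\nu_n$ satisfies
\begin{equation}\label{K3}
\nu\{|z|<M,\ |(z|u)|<t\}\le K_Mt\qquad(t>0).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=1/(4C_1)$, so that $\eta h\le\sigma/4\le\rho_n/2$. It suffices to treat $t<\eta$. Set
\[
S=\{x\in V_a:|x-a|<Mh,\ |(x-a|u_n)|<th\},\qquad S'=\{x:d(x,S)\le\eta h\}.
\]
On $S$ we have $|x|\ge\rho_n-th\ge A$.

\emph{Step 1.} Every point of $V_a$ is at distance at least $\sigma/2$ from $\alpha_n\setminus\{a\}$. So every point of $S'$ is at distance at least $\sigma/4\ge\eta h$ from that set. Consequently, each $x\in S'$ either lies in $V_a$ or satisfies $d(x,\alpha_n)\ge\eta h$. As $S'\subset B(a,(M+1)h)$, inequality \eqref{hole1} gives
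\[
P(S')\le m+CM^d\lambda_nh^{-r}\le CM^dm.
\]

\emph{Step 2.} We place many disjoint homothetic copies of $S$ in $S'$. Let $\bar\rho=(a-x_0|u_n)\ge\rho_n/2$. On $S$ we have $|x-x_0|\le M'\rho_n$, where $M'=2+2C_1M$. For integers $0\le j\le\eta/(4M't)$, put
\[
\theta_j=1-2jth/\bar\rho,\qquad S_j=x_0+\theta_j(S-x_0).
\]
Then $0\le1-\theta_j\le\eta h/(M'\rho_n)\le1/2$. The homothety therefore moves each point of $S$ by at most $\eta h$, so $S_j\subset S'$. By (U), $P(S_j)\ge\gamma P(S)$.

On $S_j$, the quantity $(x-x_0|u_n)$ lies in the open interval with centre $\bar\rho-2jth$ and half-length $th$. Hence the $S_j$ are disjoint, and
\[
\frac{\gamma\eta}{4M't}\,P(S)\le P(S')\le CM^dm.
\]
The left-hand side of \eqref{K3} equals $P(S)/m$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
Lemma \ref{compact} gives $h\le2C_1\rho_n$.

(a) The map $\nu\mapsto\nu\{(z|u)>-\eta\}$ is lower semicontinuous, so it attains its minimum on $\mathcal K$. If it vanished at $\nu$, we would have $|z+\eta u|^2\le|z|^2-\eta^2$ for $\nu$-almost every $z$. This contradicts \eqref{K2}.

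(b) The set $\mathcal K'$ of those $\nu\in\mathcal K$ which satisfy \eqref{K3} for all $M$ is compact, and it contains $\nu_n$ for large $n$. Suppose that no $\delta$ works for all of $\mathcal K'$. Taking $\delta=1/k$ and passing to a limit point, we obtain $\nu\in\mathcal K'$ with $\nu\{(z|u)>0\}=0$. By \eqref{K3}, $\nu$ does not charge the hyperplane $u^\perp$. Thus $(z|u)<0$ almost surely.

Also by \eqref{K3}, $\nu\{|z|<t\}\le K_1t$ for $t\le1$. With \eqref{K1}, this gives $\int|z|^{r-1}\dd\nu<\infty$. For $0<t\le1$ and $z\ne0$,
\begin{equation}\label{dom}
\frac{\big||z+tu|^r-|z|^r\big|}t\le\begin{cases}|z|^{r-1},&r\le1,\\ r(1+|z|)^{r-1},&r>1.\end{cases}
\end{equation}
Take $v=tu$ in \eqref{K2}, divide by $t$ and let $t\downarrow0$. Dominated convergence yields $\int|z|^{r-2}(z|u)\,\nu(\mathrm dz)\ge0$, a contradiction.
\end{proof}

\subsection{Regular tails and an arbitrary norm}\label{S32}

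From here on, constants may depend on $P$ and on the norms, except in Theorem \ref{lower}. The two families of Theorem \ref{T2} satisfy a von Mises condition:
\begin{itemize}
\item[\textbf{(V)}] Near $+\infty$, $g$ is positive and $C^2$ with $g'<0$, and $\ell=-g/g'$ satisfies $\ell'(t)\to\xi\in[0,1/(r+d))$.
\end{itemize}
For polynomial tails, $\xi=1/c$ and $\ell(t)\sim t/c$. For hyper-exponential tails, $\xi=0$ and $\ell(t)\sim t^{1-\kappa}/(\vartheta\kappa)$. The condition also covers log-normal and doubly exponential tails. Set
\[
H(t)=\ell(t)^{r+d}g(t),\qquad g_\xi(t)=(1+\xi t)^{-1/\xi}\quad(t>-1/\xi),
\]
with $1/0=\infty$ and $g_0(t)=\ee^{-t}$.

Fix $p\in(r+d,1/\xi)$. Integrating $\ell'$ and then $(\log g)'=-1/\ell$, we find for large $R$ and all $t\ge0$ that
\begin{equation}\label{V1}
\ell(R+t\ell(R))\le(1+t/p)\,\ell(R),\qquad g(R+t\ell(R))\le(1+t/p)^{-p}g(R).
\end{equation}
In the same way $\ell(R)/R\to\xi$ as $R\to\infty$, and locally uniformly in $t>-1/\xi$,
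\begin{equation}\label{V2}
\frac{\ell(R+t\ell(R))}{\ell(R)}\to1+\xi t,\qquad\frac{g(R+t\ell(R))}{g(R)}\to g_\xi(t).
\end{equation}
By \eqref{V1}, $H$ eventually decreases strictly to $0$. For large $n$ we may therefore define $R_n\to\infty$ by $H(R_n)=n^{-q}$.

\begin{prop}\label{regular}
Let $|\cdot|$ and $N$ be as in Theorem \ref{T2}. Suppose that, outside a compact set, $P$ has density $f\asymp g(N)$, where $g$ satisfies \textup{(V)}. Then there is $T$ such that, for large $n$,
\[
\sup_{N(y)=R_n}d(y,\alpha_n)\le T\ell(R_n),\qquad\max_{a\in\alpha_n}N(a)\le R_n+T\ell(R_n).
\]
\end{prop}

The proof localizes the argument of \cite[Lemma 3.1]{PS}. The constant factor lost there now multiplies only the distance to the sphere $\{N=R_n\}$.

\begin{proof}
Condition (Z) holds by \eqref{V1}. Write $R=R_n$ and $\ell=\ell(R)$; then $\ell\le R$ for large $n$. Choose $L$ with $|\cdot|\le N\le L|\cdot|$. By Proposition \ref{exchange}, $\lambda_n\asymp\ell^{r+d}g(R)$.

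\emph{Step 1.} Let $N(y)=R$ and $s=\ell/(2L)$. On $B(y,s)$ we have $R/2\le N\le R+\ell$, so \eqref{V2} gives $P(B(y,s))\ge C^{-1}\ell^dg(R)$. If $d(y,\alpha_n)\ge2s$, then
\[
\big((d(y,\alpha_n)-s)^r-s^r\big)P(B(y,s))\le\gain(y)\le C\ell^{r+d}g(R).
\]
Hence $d(y,\alpha_n)\le T_0\ell$ for some constant $T_0\ge1$.

\emph{Step 2.} Let $a\in\alpha_n$ satisfy $N(a)=R+t\ell$ with $t\ge2LT_0$. If $N(y)=R$, then $|y-a|\ge t\ell/L>T_0\ell$. So $a$ is not a nearest point of $\alpha_n$ to $y$, and $d(y,\alpha_n\setminus\{a\})\le T_0\ell$.

Let $x\in V_a$. By the triangle inequality, $a$ is a nearest point of $\alpha_n$ to every point of the segment $[x,a]$. This segment therefore misses $\{N=R\}$, and $w(x)=N(x)-R$ is positive. Taking $y=Rx/N(x)$, we get
\[
|x-a|\le d(x,\alpha_n\setminus\{a\})\le w(x)+T_0\ell.
\]
It follows that $t\ell\le w(x)+L|x-a|\le(1+L)w(x)+t\ell/2$. Consequently,
\[
t\ell+|x-a|\le Cw(x),\qquad d(x,\alpha_n\setminus\{a\})\le Cw(x),
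\]
with $C$ independent of $t$. By \eqref{V1}, $f(x)\le Cg(R)(w(x)/\ell)^{-p}$. Hence
\[
\lambda_n\le\loss(a)\le Cg(R)\ell^p\int_{\R^d}(t\ell+|z|)^{r-p}\dd z\le C\ell^{r+d}g(R)\,t^{r+d-p}.
\]
Since $p>r+d$, this bounds $t$.
\end{proof}

\section{Lower estimates and asymptotic rates}\label{S4}

\subsection{General distributions}

\begin{theo}\label{lower}
For any norm, any $\varepsilon\in(0,1)$ and large $n$,
\[
\Phi_r(\rho_n)\le C\tau_n,\qquad\sup_{t\ge(1+\varepsilon)\rho_n}t^r\bar F(t)\le C\tau_n.
\]
\end{theo}

\begin{proof}
If $|y|\ge\rho_n+2s$, then $d(\cdot,\alpha_n)\ge s$ on $B(y,s)$. The first inequality follows from \eqref{hole1} and Proposition \ref{exchange}.

If $t\ge(1+\varepsilon)\rho_n$, then $d(\cdot,\alpha_n)\ge\varepsilon t/2$ on $\{t\le|x|\le2t\}$. By \eqref{hole1}, this set has mass at most $C\lambda_nt^{-r}$. Apply this to $t,2t,4t,\dots$ and sum.
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove Theorem \ref{T1}. We now draw some consequences.

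\begin{cor}\label{tails}
Let the norm be Euclidean, assume \textup{(Z)}, and put $W=-\log\bar F$.

\textup{(a)} If $W$ is regularly varying with positive index, then $W(\rho_n)\sim q\log n$.

\textup{(b)} If $\liminf_{t\to\infty}\bar F(2t)/\bar F(t)>0$, then $\rho_n^r\bar F(\rho_n)\asymp n^{-q}$.

\textup{(c)} For $\kappa>0$, let $\zeta^\star=\sup\{\zeta:\mathbb E|X|^\zeta<\infty\}$ and $\theta^\star=\sup\{\theta\ge0:\mathbb E\,\ee^{\theta|X|^\kappa}<\infty\}$. With no further hypothesis, the following identities hold in $[0,\infty]$:
\[
\limsup_n\frac{\log\rho_n}{\log n}=\frac q{\zeta^\star-r},\qquad\limsup_n\frac{\rho_n^\kappa}{\log n}=\frac q{\theta^\star}.
\]
\end{cor}

\begin{proof}
Taking logarithms in \eqref{main1} gives
\begin{equation}\label{logform}
W((1-\varepsilon)\rho_n)-O(1)\le q\log n+r\log\rho_n\le W((1+\varepsilon)\rho_n)+O(1).
\end{equation}
In (a) we have $\log t=o(W(t))$, and the claim follows as $\varepsilon\to0$. For (b), take $\varepsilon=1/2$ in \eqref{main1}.

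For (c), note that $\zeta^\star=\liminf W(t)/\log t$ and $\theta^\star=\liminf W(t)/t^\kappa$. The left half of \eqref{logform} gives both upper bounds.

Conversely, let $\theta>\theta^\star$ and choose $t_k\to\infty$ with $t_k^r\bar F(t_k)\ge\ee^{-\theta t_k^\kappa}$. Let $n_k$ be the least $n$ with $C\tau_n<\ee^{-\theta t_k^\kappa}$, where $C$ is the constant of Theorem \ref{lower}. That theorem forces $t_k<(1+\varepsilon)\rho_{n_k}$, while $q\log n_k\sim\theta t_k^\kappa$. Letting $\varepsilon\to0$ and $\theta\downarrow\theta^\star$ proves the second identity. The first is proved in the same way, with $\zeta>\zeta^\star$ and $t_k^{r-\zeta}$ in place of $\ee^{-\theta t_k^\kappa}$.
\end{proof}

Part (c) shows that the upper bounds of \cite[Proposition 3.1]{PS} become equalities once the factor $2$ is removed, and that hypothesis (H) of that paper is not needed.

\begin{exam}[Failure of \eqref{main2} without (U)]\label{ex1}
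Let $d=r=1$ and $P=\frac12U([0,1])+\sum_{k\ge2}\pi_k\delta_k$, with $\pi_k$ proportional to $\ee^{-k^2}$. For large $n$, $\rho_n=\rho_n^+>2$, and this point is a median of its cell. Since $\pi_k>\sum_{j>k}\pi_j>0$, the median cannot lie in an interval $(k,k+1)$. So $\rho_n$ is an integer. Now $\Phi_1(k)\asymp\pi_{k+1}$ and $\pi_{k+1}/\pi_k\to0$, whereas $\tau_{n+1}/\tau_n\to1$. Hence \eqref{main2} fails.
\end{exam}

\begin{exam}[A product density]\label{ex2}
Let $f(x)=K\exp(-\sum_i|x_i|^\kappa)$ with $0<\kappa<1$, and use the canonical Euclidean norm. Condition (U) holds. The variable $X_1^2$ is subexponential (see \cite{EKM}), so $\bar F(t)\asymp\mathbb P(|X_1|>t)\asymp t^{1-\kappa}\ee^{-t^\kappa}$. Applying \eqref{V1} to this last function gives
\[
\Phi_r(R)\le C\sup_{s>0}s^r\bar F(R+s)\le CR^{(1-\kappa)(r+1)}\ee^{-R^\kappa}.
\]
The ball of radius $s=R^{1-\kappa}$ centred at $(R+2s,0,\dots,0)$ gives a lower bound of the same order. By \eqref{main2},
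\[
\rho_n^\kappa=q\log n+\frac{(1-\kappa)(r+1)}\kappa\log\log n+O(1).
\]
A radial density with tail $|x|^{1-d}\ee^{-|x|^\kappa}$ has a survival function of the same order. By Theorem \ref{T2}(b), its coefficient of $\log\log n$ is smaller by $d-1$.
\end{exam}

\subsection{Rates for regular tails}

\begin{theo}\label{rates}
Under the hypotheses of Proposition \ref{regular},
\[
\ell(\rho_n)^{r+d}g(\rho_n)\asymp n^{-1-r/d}.
\]
Moreover, the convex hull of $\alpha_n$ is at Hausdorff distance $O(\ell(R_n))$ from the ball $\{N\le R_n\}$.
\end{theo}

\begin{proof}
The second assertion follows from Proposition \ref{regular}, since a ball is the convex hull of its boundary. The same proposition gives $\rho_n\le R_n+T\ell(R_n)$. As $H$ is eventually decreasing, \eqref{V2} yields $H(\rho_n)\ge C^{-1}n^{-q}$.

Conversely, choose $v$ with $|v|=N(v)=1$ and let $s=\ell(\rho_n)$. On the ball $B((\rho_n+2s)v,s)$ we have $\rho_n\le N\le\rho_n+(2+L)s$. Hence $\Phi_r(\rho_n)\ge C^{-1}H(\rho_n)$ by \eqref{V2}. Theorem \ref{lower} then gives $H(\rho_n)\le Cn^{-q}$.
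\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(a)} and \textup{(b)}]
In the two cases we have, respectively,
\begin{equation}\label{Hform}
H(t)\sim Kc^{-(r+d)}(\log t)^\beta t^{r+d-c},\qquad H(t)\sim K(\vartheta\kappa)^{-(r+d)}t^{\kappa\omega}\ee^{-\vartheta t^\kappa}.
\end{equation}
Theorem \ref{rates} first gives, respectively,
\begin{equation}\label{first}
\log\rho_n\sim\frac{q\log n}{c-r-d},\qquad\rho_n^\kappa\sim\frac{q\log n}\vartheta.
\end{equation}
Substitute these into the factors $(\log\rho_n)^\beta$ and $\rho_n^{\kappa\omega}$ in the relation $H(\rho_n)\asymp n^{-q}$. This yields both claims.
\end{proof}

\subsection{The constant in dimension one}\label{S43}

Let $d=1$ and $0\le\xi<1/(r+1)$. We first describe the limiting configuration, extending the recursions of \cite{FP} for the exponential and Pareto distributions. Let $\phi(w)=(1+\xi w)^{1/\xi-r-1}$, or $\phi(w)=\ee^w$ if $\xi=0$. Starting from $v_0=1/\xi$ and $t_1=0$, define for $k\ge1$
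\begin{equation}\label{rec}
\int_0^{v_k}w^{r-1}\phi(w)\dd w=\int_0^{v_{k-1}}w^{r-1}\phi(-w)\dd w,\qquad t_{k+1}=t_k-\frac{2v_k(1+\xi t_k)}{1+\xi v_k}.
\end{equation}
Put $\Lambda_k=g_\xi(t_k)(t_k-t_{k+1})^{r+1}$. Lemma \ref{recursion} shows that these sequences are well defined.

\begin{theo}\label{dim1}
Assume \textup{(Z)}. Suppose that near $+\infty$ the distribution $P$ has density $f\sim g$, where $g$ satisfies \textup{(V)}. Then $\Lambda_{r,\xi}=\lim_k\Lambda_k$ exists in $(0,\infty)$ and, with $I=\int f^{1/(r+1)}\dd x$,
\[
\ell(\rho_n^+)^{r+1}g(\rho_n^+)\sim\frac1{\Lambda_{r,\xi}}\Big(\frac In\Big)^{r+1}.
\]
Moreover, if $x_1^n>\dots>x_n^n$ are the points of $\alpha_n$, then $(x_k^n-\rho_n^+)/\ell(\rho_n^+)\to t_k$ for every $k$.
\end{theo}

For instance, if $r=1$ and $\xi=0$, then $v_k=\log(1+1/k)$, $t_k=-2\log k$ and $\Lambda_{1,0}=4$.

\begin{proof}
Write $\rho=\rho_n^+$, which tends to $\infty$ because $D(\alpha_n)\to0$, and let $\ell=\ell(\rho)$. Consider the measures $P_n(S)=P(\rho+\ell S)/(\ell g(\rho))$. On any half-line $[b,\infty)$ with $b>-1/\xi$, the measure $P_n$ has a density $f_n$ for large $n$. By \eqref{V2} and \eqref{V1}, $f_n\to g_\xi$ locally uniformly, and $f_n(t)\le C(1+t)^{-p}$ for $t\ge0$, where $p>r+1$.

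\emph{Step 1: the outer points.} Set
\[
t_k^n=\frac{x_k^n-\rho}\ell,\qquad y_k^n=\frac{t_k^n+t_{k+1}^n}2,\qquad y_k=\frac{t_k+t_{k+1}}2,\qquad y_0^n=y_0=\infty.
\]
We prove by induction that $t_k^n\to t_k$ and $y_{k-1}^n\to y_{k-1}$. This is clear for $k=1$. Assume it for $k$.

The point $t_k^n$ minimizes the $r$th moment of $P_n$ on its cell, and $P_n$ has a bounded density near that point. By \eqref{dom} we may differentiate, which gives
\[
\int_{\text{cell}\,\cap\,(-\infty,t_k^n)}(t_k^n-t)^{r-1}P_n(\mathrm dt)=\int_{t_k^n}^{y_{k-1}^n}(t-t_k^n)^{r-1}f_n(t)\dd t.
\]
For $b\in(-1/\xi,t_k)$, let $\Psi(b)=\int_b^{t_k}(t_k-t)^{r-1}g_\xi(t)\dd t$. By dominated convergence and \eqref{stat}, the right-hand side above tends to $\Psi(y_k)$. Also,
\[
\int_b^{t_k^n}(t_k^n-t)^{r-1}f_n(t)\dd t\to\Psi(b).
\]
Since $\Psi$ is strictly decreasing, comparison with values of $b$ on either side of $y_k$ shows that $y_k^n\to y_k$. Hence $t_{k+1}^n=2y_k^n-t_k^n\to t_{k+1}$.

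\emph{Step 2: the normalization.} Fix $j\ge2$ and $k$. The points of $\alpha_n$ cut $[x_{k+j}^n,x_k^n]$ into $j$ intervals. Keep the two endpoints, and replace the interior points so as to obtain $j\pm1$ equal intervals. This produces a quantizer with $n\pm1$ points and leaves the distortion outside $[x_{k+j}^n,x_k^n]$ unchanged.

For the density $1$, an interval of length $s$ between consecutive points contributes $Js^{r+1}$ to the distortion, where $J=J_{r,1}$. Divide the distortion on $[x_{k+j}^n,x_k^n]$ by $JH(\rho)\Lambda_k$, then let $n\to\infty$ and afterwards $k\to\infty$. By Step 1 and \eqref{ratio}, the limit is $j$ for $\alpha_n$, and $j^{r+1}/(j\pm1)^r$ for the modified quantizers.

Define
\[
a_j=j-\frac{j^{r+1}}{(j+1)^r},\qquad b_j=\frac{j^{r+1}}{(j-1)^r}-j.
\]
We have shown that, for every $\varepsilon\in(0,1)$, all large $k$ and then all large $n$,
\[
e_{n,r}^r-e_{n+1,r}^r\ge(1-\varepsilon)a_jJH(\rho)\Lambda_k,\qquad e_{n-1,r}^r-e_{n,r}^r\le(1+\varepsilon)b_jJH(\rho)\Lambda_k.
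\]
By Lemma \ref{convex}, both left-hand sides are equivalent to $rJ(I/n)^{r+1}$. Let $Y_n=H(\rho)(n/I)^{r+1}$. For all large $k$,
\[
(1-\varepsilon)a_j\Lambda_k\limsup_nY_n\le r\le(1+\varepsilon)b_j\Lambda_k\liminf_nY_n.
\]
In particular, $Y_n\asymp1$. Both $a_j$ and $b_j$ tend to $r$. Letting $k\to\infty$, $\varepsilon\to0$ and $j\to\infty$ in this order gives
\[
\limsup_k\Lambda_k\le\frac1{\limsup_nY_n}\le\frac1{\liminf_nY_n}\le\liminf_k\Lambda_k.
\]
So both sequences converge, and the product of their limits is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(c)}]
Theorem \ref{dim1} and \eqref{Hform} give \eqref{first} for $\rho_n^+$. Substituting as before, now in $H(\rho_n^+)\sim\Lambda_{r,\xi}^{-1}(I/n)^{r+1}$, gives the two formulas.
\end{proof}

\subsection{An open question about the remainder}\label{S44}

Under the hypothesis $f\asymp g(N)$, Theorem \ref{T2}(a) and (b) cannot be sharpened to limits. Indeed, let $d=1$ and multiply either profile $g$ by $2+\sin\log\log t$. The product satisfies (V) with the same $\xi$ and an equivalent $\ell$. For a symmetric density with this tail, Theorem \ref{dim1} shows that $n^{r+1}H(\rho_n)$, computed with the original $H$, oscillates between two distinct positive constants.

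Suppose now that $f=g(|\cdot|)$ outside a compact set and that $d\ge2$. We have proved that $n^{1+r/d}H(\rho_n)$ is bounded away from $0$ and $\infty$, but we have not determined whether it converges. Our one-dimensional proof uses the fact that stationarity determines the quantizer from its outermost point, and we know of no substitute for this in higher dimensions.

\appendix
\section{Appendix}

\begin{lem}\label{recursion}
The sequences in \eqref{rec} are well defined, $(t_k)$ is strictly decreasing, and $t_k>-1/\xi$. With $y_0=\infty$ and $y_k=(t_k+t_{k+1})/2$,
\begin{equation}\label{stat}
\int_{y_k}^{t_k}(t_k-t)^{r-1}g_\xi(t)\dd t=\int_{t_k}^{y_{k-1}}(t-t_k)^{r-1}g_\xi(t)\dd t.
\end{equation}
Moreover, as $k\to\infty$,
\begin{equation}\label{ratio}
\frac{t_{k+1}-t_{k+2}}{t_k-t_{k+1}}\to1,\qquad\frac{g_\xi(t_{k+1})}{g_\xi(t_k)}\to1.
\end{equation}
\end{lem}

\begin{proof}
For $0<w<1/\xi$ we have $\phi(w)>1>\phi(-w)$, and the right-hand integral in \eqref{rec} is finite. So $v_k$ exists, is unique, and lies in $(0,v_{k-1})$. The limit $v$ of $(v_k)$ satisfies $\int_0^vw^{r-1}(\phi(w)-\phi(-w))\dd w=0$, hence $v=0$. Since $\phi$ is continuous and $\phi(0)=1$, \eqref{rec} then gives $v_k\sim v_{k-1}$.

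Put $s_k=1+\xi t_k$. Then $s_{k+1}=s_k(1-\xi v_k)/(1+\xi v_k)>0$, and \eqref{ratio} follows. Furthermore,
\[
t_k-y_k=\frac{s_kv_k}{1+\xi v_k},\qquad y_{k-1}-t_k=\frac{s_kv_{k-1}}{1-\xi v_{k-1}},
\]
the second expression being read as $\infty$ for $k=1$. Substitute $t=t_k-s_kw/(1+\xi w)$ on the left of \eqref{stat}, and $t=t_k+s_kw/(1-\xi w)$ on the right. The two sides become the two integrals in \eqref{rec}, each multiplied by $s_k^rg_\xi(t_k)$.
\end{proof}

The last lemma uses the classical uncrossing argument for shortest paths with Monge weights \cite{AST}. The existence of the analogous limit in every dimension is conjectured in \cite[Section 2.2]{GLP}.

\begin{lem}\label{convex}
If $d=1$ and \textup{(Z)} holds, the sequence $(e_{n,r}^r)$ is convex and $e_{n,r}^r-e_{n+1,r}^r\sim rQ_r(P)n^{-r-1}$.
\end{lem}

\begin{proof}
Let $n\ge2$. Write $\alpha_{n+1}=\{a_1<\dots<a_{n+1}\}$ and $\alpha_{n-1}=\{b_1<\dots<b_{n-1}\}$, with $b_0=-\infty$ and $b_n=\infty$. Let $i\in\{1,\dots,n\}$ be the least index with $a_{i+1}\le b_i$. Then $b_{i-1}<a_i<a_{i+1}\le b_i$. The sets
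\[
\alpha'=\{a_1,\dots,a_i,b_i,\dots,b_{n-1}\},\qquad\alpha''=\{b_1,\dots,b_{i-1},a_{i+1},\dots,a_{n+1}\}
\]
have $n$ points each. For $x\le(a_i+a_{i+1})/2$, we have $d(x,\alpha')\le d(x,\alpha_{n+1})$ and $d(x,\alpha'')\le d(x,\alpha_{n-1})$. For the other values of $x$, the same holds with $\alpha'$ and $\alpha''$ interchanged. Hence $2e_{n,r}^r\le e_{n+1,r}^r+e_{n-1,r}^r$.

By convexity, for $1\le k<n$,
\[
\frac{e_{n,r}^r-e_{n+k,r}^r}k\le e_{n,r}^r-e_{n+1,r}^r\le\frac{e_{n-k,r}^r-e_{n,r}^r}k.
\]
Take $k=\lfloor\varepsilon n\rfloor$, apply \eqref{zador}, and let $\varepsilon\to0$.
\end{proof}

\end{document}
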